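\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem*{proA}{Proposition A}
\newtheorem*{proB}{Proposition B}
\newtheorem*{proC}{Proposition C}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\allowdisplaybreaks

\begin{document}
\title[Sharp thresholds for a critical Grushin problem]{Sharp thresholds for the critical Baouendi--Grushin problem with logarithmic perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem for
\[
-\big(\Delta_xu+(\alpha+1)^2|x|^{2\alpha}\Delta_yu\big)=|u|^{\frac4{Q-2}}u+\mu u+\lambda u\log u^2
\]
on an arbitrary bounded domain meeting $\{x=0\}$, where $Q>2$ is the homogeneous dimension. For $\lambda>0$ we determine when a ground state exists: always if $Q\ge4$, and exactly when $\mu\ge\mu_*(\lambda)$ if $Q<4$. For $\lambda<0$ a positive solution exists exactly when $\mu\le\mu^*(\lambda)$. If $Q<6$ there are two for every $\mu<\mu^*(\lambda)$. If $Q\ge6$ and the domain is star-shaped, there is only one when $\mu$ is very negative; for the Laplacian this answers a question of He and Pan in the negative. Every $\lambda<0$ gives infinitely many solutions of negative energy.
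\end{abstract}
\maketitle

\noindent{\bf Keywords:} Baouendi--Grushin operator, critical exponent, logarithmic perturbation, ground state, critical dimension.

\section{Introduction}

This paper concerns the degenerate elliptic problem
\begin{equation}\label{P}
\begin{cases}
-\Delta_\alpha u=f(u):=|u|^{q-2}u+\mu u+\lambda u\log u^2&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
with $\lambda\ne0$ and $\mu\in\R$. Here $z=(x,y)\in\R^N=\R^m\times\R^n$, $m\ge1$, $n\ge0$, $\alpha\ge0$, and $\Delta_\alpha=\Delta_x+(\alpha+1)^2|x|^{2\alpha}\Delta_y$ is the Baouendi--Grushin operator. We assume that $Q=m+n(\alpha+1)>2$ and put $q=\frac{2Q}{Q-2}$. The bounded domain $\Omega$ meets $\{x=0\}$, so after a translation in $y$ we have $0\in\Omega$. No regularity of $\partial\Omega$ is required.

Put $\nabla_\alpha=(\nabla_x,(\alpha+1)|x|^\alpha\nabla_y)$. Let $\D=\D_0^1(\Omega)$ be the completion of $C_0^\infty(\Omega)$ for the inner product $\langle u,v\rangle=\int\nabla_\alpha u\cdot\nabla_\alpha v$, with norm $\|\cdot\|$. Weak solutions of \eqref{P} are the critical points in $\D$ of
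\[
I(u)=\frac12\|u\|^2-\int_\Omega F(u),\qquad F(s)=\frac{|s|^q}q+\frac\mu2s^2+\frac\lambda2s^2(\log s^2-1).
\]
We denote by $S$ the best constant in
\begin{equation}\label{sob}
S\|u\|_q^2\le\|u\|^2,\qquad u\in\D^1_0(\R^N),
\end{equation}
and set $K=S^{Q/2}$. The first Dirichlet eigenvalue of $-\Delta_\alpha$ in $\Omega$ is $\Lambda_1$. For $\lambda>0$, a \emph{ground state} is a non-trivial solution whose energy equals the Nehari level
\[
c_{\lambda,\mu}=\inf_{u\in\D\setminus\{0\}}M_{\lambda,\mu}(u),\qquad M_{\lambda,\mu}(u)=\max_{t\ge0}I(tu).
\]
Let $\delta_t(x,y)=(tx,t^{\alpha+1}y)$. We call $\Omega$ \emph{star-shaped} if $\delta_t\Omega\subset\Omega$ for $0<t<1$. We call it \emph{strictly star-shaped} if also $\operatorname{dist}(\delta_t\Omega,\R^N\setminus\Omega)\ge c(1-t)$ for some $c>0$ and all $t<1$ close to $1$. Euclidean balls centred at $0$ are examples.

For the Laplacian, \eqref{P} is a logarithmic version of the problem of Br\'ezis and Nirenberg \cite{BN}. Deng, He, Pan and Zhong \cite{DHPZ} proved, among other things:

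\begin{proA}
Let $\alpha=0$ and let $\Omega$ be smooth. If $N\ge4$ and $\lambda>0$, then \eqref{P} has a positive ground state for every $\mu$. If $\lambda<0$, $a=\frac{N-2}2|\lambda|$ and $\mu\ge\Lambda_1+a\log a-a$, it has no positive solution.
\end{proA}

The degenerate problem was taken up by Chen, Liao and Zhang \cite{CLZ}, whose work is our starting point.

\begin{proB}
Let $\mu=0$. If $S$ is attained by a positive function, then \eqref{P} has a non-negative ground state when $Q\ge4$ and $\lambda>0$, and a non-trivial non-negative solution when $Q<4$ and $-\frac{2K}{Q|\Omega|}<\lambda<0$. For every $Q>2$ it has infinitely many solutions of negative energy when $0<-\lambda\le S|\Omega|^{-2/Q}\big(\frac2{Q-2}\big)^{(Q-2)/Q}$.
\end{proB}

It is now known that $S$ is always attained; see \cite[Theorem 1.1]{GLT} and the earlier analysis in \cite{AGLT}. For $\lambda<0$ and $\alpha=0$, Hajaiej, Liu, Song and Zou \cite{HLSZ} found a positive local minimizer and conjectured a second solution when $N=4$. This was confirmed by He and Pan \cite{HP} and, in a smaller parameter region, by Zhang and Han \cite{ZH}. The result of \cite{HP} includes the following.

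\begin{proC}
Let $\alpha=0$, $3\le N\le5$, $\lambda<0$ and let $\Omega$ be smooth. If $|\lambda|e^{\mu/|\lambda|}|\Omega|<2K/N$, then \eqref{P} has two positive solutions.
\end{proC}

He and Pan leave open the case $N\ge6$ and the optimal parameter region. Propositions A and B also leave open the case $\lambda>0$, $Q<4$. Our first theorem covers all $\lambda>0$ and $Q>2$.

\begin{Thm}\label{T1}
Let $\lambda>0$.
\begin{enumerate}[(1)]
\item If $Q\ge4$, then \eqref{P} has a non-negative ground state for every $\mu\in\R$.
\item If $2<Q<4$, there is a continuous function $\mu_*:(0,\infty)\to\R$ such that \eqref{P} has a ground state if and only if $\mu\ge\mu_*(\lambda)$. The ground state can be chosen non-negative. Moreover, $\mu_*(\lambda)>0$ for small $\lambda$ and $\mu_*(\lambda)<0$ for large $\lambda$.
\item Let $2<Q<4$ and $\mu=0$. If $\Omega$ is star-shaped, there is $\lambda_*\in(0,\infty)$ such that a ground state exists if and only if $\lambda\ge\lambda_*$. If $\Omega$ is strictly star-shaped and $\lambda$ is small, then $0$ is the only non-negative solution.
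\end{enumerate}
\end{Thm}

For $\mu=0$, part (1) also follows by combining \cite{CLZ} and \cite{GLT}; our proof treats $Q=4$ without explicit extremals. The new content is in (2) and (3). In particular, on every domain, ground states with $\mu=0$ exist for all $\lambda>0$ if and only if $Q\ge4$. The threshold belongs to the existence range, unlike the threshold of the three-dimensional problem with a linear perturbation \cite{Druet}.

For $\lambda<0$ the critical dimension is $6$.

\begin{Thm}\label{T2}
Let $Q>2$, $\lambda<0$ and $a=\frac{Q-2}2|\lambda|$. There is a number $\mu^*=\mu^*(\lambda)$, with
\begin{equation}\label{bounds}
a\log a-a\le\mu^*\le a\log a-a+\Lambda_1,
\end{equation}
that has the following properties.
\begin{enumerate}[(1)]
\item Problem \eqref{P} has a positive solution if and only if $\mu\le\mu^*$. We have $\mu^*>0$ if $|\lambda|<\frac{2K}{Q|\Omega|}$ or $|\lambda|>\frac{2e}{Q-2}$.
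\item If $Q<6$, it has at least two positive solutions for every $\mu<\mu^*$.
\item If $Q\ge6$ and $\Omega$ is star-shaped, there is $\sigma_0=\sigma_0(m,n,\alpha,\Omega)>0$ such that, whenever
\begin{equation}\label{small}
|\lambda|^{-1}e^{\mu/a}\log(2+|\lambda|)\le\sigma_0,
\end{equation}
we have $\mu<\mu^*$ and the positive solution is unique.
\end{enumerate}
\end{Thm}

Condition \eqref{small} holds for fixed $\lambda$ as $\mu\to-\infty$, so Proposition C is false in balls of dimension $N\ge6$. It also holds for $\mu=0$ and large $|\lambda|$. Parts (1) and (2) follow the scheme of Ambrosetti, Brezis and Cerami \cite{ABC}; see \cite{Mal} for a singular Grushin problem of this type. A similar change at dimension six occurs for an inhomogeneous equation on $\R^N$ \cite{DL}.

Finally, the bound on $|\lambda|$ in the last assertion of Proposition B can be removed.

\begin{Thm}\label{T3}
For all $Q>2$, $\lambda<0$ and $\mu\in\R$, problem \eqref{P} has a sequence of solutions $u_k$ with $I(u_k)<0$ and $\|u_k\|+\|u_k\|_\infty\to0$.
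\end{Thm}

Two points remain undecided. We do not know whether the set $\{\lambda>0:\mu_*(\lambda)\le0\}$ is a half-line when $\Omega$ is not star-shaped. For $Q\ge6$ we do not determine the number of positive solutions outside \eqref{small}.

\section{Preliminaries}

\noindent{\bf Notations.} Positive constants are written $C,c$ and may change from line to line. Functions in $\D$ are extended by zero. We put $u_+=\max\{u,0\}$, $d(z)=(|x|^{2\alpha+2}+|y|^2)^{1/(2\alpha+2)}$ and $B_r=\{d<r\}$, so that $|B_r|=r^Q|B_1|$.

\subsection{Known facts}
We use the following standard results.
\begin{enumerate}[(F1)]
\item The embedding $\D\subset L^p(\Omega)$ is compact for $1\le p<q$ \cite{KL}.
\item If $v\in\D$ solves $-\Delta_\alpha v=\xi$ and $s>Q/2$, then $\|v\|_\infty\le C\|\xi\|_s$. This is Stampacchia's truncation argument, based on \eqref{sob}. By duality, if $0\le v\in\D$ and $-\Delta_\alpha v\le\xi$ with $0\le\xi\in L^\infty$, then $\|v\|_r\le C\|\xi\|_1$ for $1<r<\frac Q{Q-2}$.
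\item Weak solutions of \eqref{P} are bounded. See \cite[Section 5.1]{CLZ}, where only the bound $|f(s)|\le C(1+|s|^{q-1})$ is used.
\item A non-negative weak solution $u\not\equiv0$ of $-\Delta_\alpha u+Cu\ge0$ in a domain has a positive lower bound on each compact subset. Bounded functions with bounded $\Delta_\alpha u$ are locally H\"older continuous. These are consequences of the Harnack inequalities in \cite{FL,GL}.
\item (Kato's inequality.) The minimum of finitely many bounded weak supersolutions of \eqref{P} is a supersolution. If $u\in\D_0^1(\omega)$ solves $-\Delta_\alpha u=\xi\in L^\infty$ in a bounded open set $\omega$ and $k\ge0$, then $-\Delta_\alpha(u-k)_+\le\xi\mathbf 1_{\{u>k\}}$ in $\R^N$.
\item The constant $S$ is attained, and its extremals are bounded \cite{GLT}.
\end{enumerate}

\subsection{Basic estimates for a truncated extremal}
Fix an extremal $U>0$ with $-\Delta_\alpha U=U^{q-1}$ and $\|U\|^2=\|U\|_q^q=K$. The Kelvin transform $U^*(z)=d(z)^{2-Q}U(\delta_{d(z)^{-2}}z)$ of Monti and Morbidelli \cite{MM} preserves both norms in \eqref{sob}; the origin has zero capacity because $Q>2$. Thus $U^*$ is again an extremal. By (F6) and (F4) it is positive and H\"older continuous at $0$. Hence, for some $b,\gamma>0$,
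\begin{equation}\label{asym}
U(z)=d(z)^{2-Q}\big(b+O(d(z)^{-\gamma})\big)\qquad\text{as }d(z)\to\infty.
\end{equation}
For small $R>0$ and $\ep\to0^+$ we define
\[
T=R/\ep,\qquad\tau=T^{2-Q},\qquad W=(U-\tau)_+,\qquad u_\ep=\ep^{\frac{2-Q}2}W\circ\delta_{1/\ep}.
\]

\begin{Lem}\label{Lb}
For small fixed $R$ and all small $\ep$, the functions $u_\ep\in\D$ are supported in a fixed compact subset of $\Omega$, and
\begin{gather*}
\|u_\ep\|^2\le K,\qquad K-C\tau\le\|u_\ep\|_q^q\le K,\qquad\|u_\ep\|_\infty\le C\ep^{\frac{2-Q}2},\\
\int u_\ep^{q-1}\ge c\,\ep^{\frac{Q-2}2},\qquad\int u_\ep^2\le C\ep^{\min\{2,Q-2\}}|\log\ep|.
\end{gather*}
\end{Lem}
\begin{proof}
By \eqref{asym}, $B_{T/C}\subset\{U>\tau\}\subset B_{CT}$ for large $T$, which gives the claim on the support. We have $\|W\|\le\|U\|$ and $0\le U^q-W^q\le q\tau U^{q-1}$, with $U^{q-1}\in L^1(\R^N)$. The other estimates follow by scaling from the boundedness of $U$, from $W\uparrow U$, and from $\int W^2\le C+C\int_1^{CT}r^{3-Q}dr$.
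\end{proof}

\subsection{A weak Poho\v{z}aev identity}
For a solution $u$ of \eqref{P} put
\[
P(u)=\int_\Omega\Big(QF(u)-\frac{Q-2}2uf(u)\Big)=\int_\Omega u^2\Big(\mu+\lambda\log u^2-\frac Q2\lambda\Big).
\]
The next result, proved in the Appendix, replaces the usual boundary integral.

\begin{Prop}\label{Poh}
Let $\Omega$ be star-shaped and let $u$ solve \eqref{P}.
\begin{enumerate}[(a)]
\item $P(u)\ge0$.
\item If $u_0$ is another solution and $0\le u_0\le u$, then $P(u_0)\le P(u)$.
\item If $\Omega$ is strictly star-shaped, then $\big(\int_\Omega f(u)\big)^2\le CP(u)$, with $C$ independent of $u,\lambda,\mu$.
\end{enumerate}
\end{Prop}

\section{$\lambda>0$: Existence and non-existence of ground states}

Throughout this section $\lambda>0$. For $u\ne0$, the function $t^{-1}\frac d{dt}I(tu)$ decreases strictly from $+\infty$ to $-\infty$. So $I(tu)$ increases up to a unique maximum point $t_u$, and $M_{\lambda,\mu}(u)>0$.

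It follows that $c_{\lambda,\mu}$ is the infimum of $I$ on $\{u\ne0:G(u)=0\}$, where $G(u)=I'(u)u$. The functional $G$ is $C^1$, and on this set $G'(u)u=-(q-2)\|u\|_q^q-2\lambda\|u\|_2^2<0$. By the Lagrange multiplier rule, if $u$ minimizes $M_{\lambda,\mu}$ then $t_u|u|$ is a non-negative ground state.

\subsection{$Q\ge4$: Estimates of the logarithmic term}

\begin{Lem}\label{Llog}
Let $Q\ge4$ and $L>0$. If $R$ is small enough, then for all small $\ep$,
\[
\int u_\ep^2\log u_\ep^2-L\int u_\ep^2\ge c\,\ep^2|\log\ep|.
\]
\end{Lem}
\begin{proof}
With $\ell=|\log\ep|$, the left side equals
\begin{equation}\label{sc}
\ep^2\Big(\big((Q-2)\ell-L\big)\int W^2+\int W^2\log W^2\Big).
\end{equation}
If $Q>4$, then $U\in L^{2\pm\beta}(\R^N)$ for small $\beta>0$. So the last integral is bounded and $\int W^2\to\int U^2$, which proves the claim.

Let $Q=4$, $A=\{U>\tau\}$ and $\kappa=4|B_1|b^2$. Integrating \eqref{asym} in polar coordinates gives
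\[
\int_AU^2=\kappa\log T+O(1),\quad\int_AU^2\log U^2=-2\kappa\log^2T+O(\log T),\quad\tau\int_AU=O(1),
\]
with constants independent of $R$. On $A$ we have
\[
0\le U^2-W^2\le2\tau U,\qquad0\le W^2\log(U/W)\le\tau U,\qquad|\log U|\le C\log T.
\]
Therefore the first two formulas also hold with $W$ in place of $U$. Since $\ell-\log T=\log\frac1R$, for small $\ep\le R^2$ the expression \eqref{sc} equals
\[
\ep^2\Big(2\kappa\log T\log\frac1R+O(\ell)\Big)\ge\ep^2\ell\Big(\kappa\log\frac1R-C\Big).
\]
Here $C$ depends on $L$ but not on $R$, so it suffices to take $R$ small.
\end{proof}

\begin{Lem}\label{Llevel}
We always have $c_{\lambda,\mu}\le K/Q$. The inequality is strict if $Q\ge4$.
\end{Lem}
\begin{proof}
By Lemma \ref{Lb}, $u_\ep\to0$ in $L^p$ for every $p<q$. Hence, uniformly in $t\ge0$,
\[
I(tu_\ep)\le K\Big(\frac{t^2}2-\frac{t^q}q\Big)+o(1)(1+t^q).
\]
This gives the first claim. It also shows that the supremum over $t\notin[\frac12,2]$ is less than $K/Q$ for small $\ep$. For $t\in[\frac12,2]$ and $L=|\mu|/\lambda+1+\log4$,
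\[
I(tu_\ep)\le\frac KQ+C\tau-\frac{\lambda t^2}2\Big(\int u_\ep^2\log u_\ep^2-L\int u_\ep^2\Big).
\]
If $Q\ge4$ then $\tau=O(\ep^2)$, and Lemma \ref{Llog} completes the proof.
\end{proof}

\subsection{$2<Q<4$: Exclusion of concentration}
The following inequality is due to Brezis and Lieb \cite{BL} for the Laplacian and to Loiudice \cite{Lo} for $\Delta_\alpha$. We include the short duality proof.

\begin{Lem}\label{LBL}
If $1<r<\frac Q{Q-2}$, there is $\kappa_r>0$ such that $\|u\|^2-S\|u\|_q^2\ge\kappa_r\|u\|_r^2$ for all $u\in\D$.
\end{Lem}
\begin{proof}
We may assume $u\ge0$. Choose $\xi\ge0$ with $\|\xi\|_{r'}=1$ and $\int\xi u=\|u\|_r$, and let $v\in\D$ solve $-\Delta_\alpha v=\xi$. As $r'>Q/2$, (F2) gives $0\le v\le L$ and $\|v\|\le C$, with constants independent of $\xi$. Fix $\chi\in C_0^\infty(\R^N)$ equal to $1$ near $\overline\Omega$. For $t\ge0$ the function $\phi=u+t(L\chi-v)$ is at least $u$ on $\Omega$. Hence
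\[
S\|u\|_q^2\le\|\phi\|^2\le\|u\|^2-2t\|u\|_r+Ct^2.
\]
Now optimize in $t$.
\end{proof}

When $Q<4$ we can fix $r=2+2\beta\in(2,\frac Q{Q-2})$. The next estimate is the key to Theorem \ref{T1}(2).

\begin{Lem}\label{Lkey}
Let $2<Q<4$. There is $c_0>0$, independent of $\lambda$ and $\mu$, such that $\|u\|_q^q=K$ and $M_{\lambda,\mu}(u)\le K/Q$ imply
\[
\lambda e^{\beta\mu/\lambda}\|u\|_r^{2\beta}\ge c_0.
\]
\end{Lem}
\begin{proof}
Since $SK^{2/q}=K$, Lemma \ref{LBL} gives $\frac12\|u\|^2-\frac1q\|u\|_q^q\ge\frac KQ+\frac{\kappa_r}2\|u\|_r^2$. Using $I(u)\le K/Q$ and $\log s\le s^\beta/\beta$, we obtain
\[
\kappa_r\|u\|_r^2\le\lambda\int u^2\log\big(e^{\mu/\lambda}u^2\big)\le\frac\lambda\beta e^{\beta\mu/\lambda}\|u\|_r^{2+2\beta}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{Lem}\label{Lcomp}
Let $Q>2$ and $(\lambda_k,\mu_k)\to(\lambda,\mu)$ with $\lambda>0$. Suppose that $\|u_k\|_q^q=K$ and $M_{\lambda_k,\mu_k}(u_k)\le\bar c+o(1)$, where $\bar c\le K/Q$. Then a subsequence converges weakly to some $u\in\D$. If $u=0$ then $\bar c=K/Q$. If $u\ne0$ then $M_{\lambda,\mu}(u)\le\bar c$.
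\end{Lem}
\begin{proof}
Taking $t=1$ in the definition of $M$ shows that $\|u_k\|$ is bounded. Along a subsequence, $u_k\to u$ weakly and a.e., $\|u_k-u\|^2\to A$ and $\|u_k-u\|_q^q\to B$, where $SB^{2/q}\le A$. By (F1) and the Brezis--Lieb lemma \cite[Lemma 1.32]{Wi},
\[
I(tu)+\omega(t)\le\bar c\quad\text{for all }t\ge0,\qquad\omega(t)=\frac{At^2}2-\frac{Bt^q}q.
\]
If $B>0$, then $\omega$ increases up to a point $t_0$ with $\omega(t_0)\ge K/Q$. This settles the case $u=0$, in which $B=K$.

Let $u\ne0$. If $B>0$ and $t_0<t_u$, then $I(t_0u)>0$ and $\bar c>K/Q$, which is excluded. In the remaining cases $\omega(t_u)\ge0$, so $I(t_uu)\le\bar c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Recall that $M_{\lambda,\mu}(tu)=M_{\lambda,\mu}(u)$ for $t>0$. By Lemma \ref{Lcomp}, $c_{\lambda,\mu}$ is attained whenever it is less than $K/Q$. With Lemma \ref{Llevel}, this proves (1). It also shows that, for every $Q>2$,
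\begin{equation}\label{crit}
\text{a ground state exists}\iff M_{\lambda,\mu}(u)\le K/Q\ \text{ for some }u\ne0.
\end{equation}

\emph{Proof of (2).} Let $\mathcal G\subset(0,\infty)\times\R$ be the set of pairs $(\lambda,\mu)$ satisfying \eqref{crit}. For fixed $u$, the value $M_{\lambda,\mu}(u)$ is continuous in $(\lambda,\mu)$ and strictly decreasing in $\mu$. Dropping the critical term and maximizing in $t$ gives
\begin{equation}\label{upper}
M_{\lambda,\mu}(u)\le\frac\lambda2\|u\|_2^2\,\exp\Big(\frac{\|u\|^2-\lambda\int u^2\log u^2}{\lambda\|u\|_2^2}-\frac\mu\lambda\Big).
\end{equation}
So $(\lambda,\mu)\in\mathcal G$ for large $\mu$. On the other hand, $\|u\|_q^q=K$ implies $\|u\|_r\le C$. Lemma \ref{Lkey} therefore gives $\mu\ge\frac\lambda\beta\log\frac{c_1}\lambda$ on $\mathcal G$, for some $c_1>0$. Thus $\mu_*(\lambda)=\inf\{\mu:(\lambda,\mu)\in\mathcal G\}$ is finite, and it is positive for $\lambda<c_1$.

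Next, $\mathcal G$ is closed in $(0,\infty)\times\R$. Indeed, let $(\lambda_k,\mu_k)\in\mathcal G$ converge to $(\lambda,\mu)$ with $\lambda>0$. Choose $u_k$ as in \eqref{crit} with $\|u_k\|_q^q=K$. By Lemma \ref{Lkey}, $\|u_k\|_r\ge c>0$. By (F1) the weak limit in Lemma \ref{Lcomp} is not zero, so $(\lambda,\mu)\in\mathcal G$.

Hence $\mathcal G=\{\mu\ge\mu_*(\lambda)\}$ and $\mu_*$ is lower semicontinuous. If $\mu>\mu_*(\lambda)$, then $M_{\lambda,\mu}(u)<K/Q$ for some $u$. This is an open condition, so $\mu_*$ is also upper semicontinuous. Finally, take $u=\phi\circ\delta_{\sqrt\lambda}$ in \eqref{upper}, with $0\ne\phi\in C_0^\infty(B_1)$ and $\lambda$ large. Then $M_{\lambda,-1}(u)\le C\lambda^{1-Q/2}\to0$, so $\mu_*(\lambda)\le-1$ for large $\lambda$.

\emph{Proof of (3).} Let $\Omega$ be star-shaped and $s>1$. For $u\in\D$ the function $v=s^{(Q-2)/2}u\circ\delta_s$ lies in $\D$. It has the same norms $\|\cdot\|$ and $\|\cdot\|_q$ as $u$, and
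\[
s^2\int v^2\big(\log(tv)^2-1\big)=\int u^2\big(\log(tu)^2-1+(Q-2)\log s\big).
\]
So $M_{s^2\lambda,0}(v)\le M_{\lambda,0}(u)$. Together with (2), this shows that $\{\lambda:(\lambda,0)\in\mathcal G\}=[\lambda_*,\infty)$ with $0<\lambda_*<\infty$.

Now let $\Omega$ be strictly star-shaped, let $u\ge0$ solve \eqref{P} with $\mu=0$, and put
\[
Y=\int f(u)_+,\qquad X=\int_{\{u>1\}}u^2\log u^2.
\]
The constants below do not depend on $\lambda$. By (F2), $\|u\|_r\le CY$. On $\{u>1\}$ we have $u^r\le u^{q-1}\le f(u)$. Therefore
\[
X\le C\min\{Y^r,Y\}\le CY^2.
\]
Proposition \ref{Poh}(a) gives $0\le P(u)\le\lambda(X-\int u^2)$, so $\int u^2\le X$. Consequently
\[
Y-\int f(u)\le\lambda\int_{\{u<1\}}u|\log u^2|\le C\lambda\int u^{2/r}\le C\lambda X^{1/r}\le C\lambda Y.
\]
For small $\lambda$, Proposition \ref{Poh}(c) now yields $Y^2/4\le CP(u)\le C\lambda Y^2$. This forces $Y=0$, and then $u=0$.
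\end{proof}

\section{$\lambda<0$: Existence, multiplicity and uniqueness of solutions}

Put $\theta=-\lambda>0$. For $s>0$ write $f(s)=sg_\mu(s)$, where
\[
g_\mu(s)=s^{q-2}+\mu-\theta\log s^2,\qquad\min_{s>0}g_\mu(s)=\mu+a-a\log a.
\]
By (F3) and (F4), a non-trivial non-negative solution $u$ is bounded and has positive lower bounds on compact sets. Testing with $\phi^2/u$ for $\phi\in C_0^\infty(\Omega)$, and then using Fatou's lemma, gives Picone's inequality
\begin{equation}\label{pic}
\int g_\mu(u)\phi^2\le\|\phi\|^2,\qquad\phi\in\D.
\end{equation}

\subsection{The threshold for positive solutions}

\begin{Lem}\label{Lsub}
Let $\bar u$ be the minimum of finitely many functions, each of which is either a positive solution for some parameter $\mu'\ge\mu$ or a constant $k>0$ with $g_\mu(k)\le0$. Then $I$ attains its minimum on $\{u\in\D:0\le u\le\bar u\}$ at a positive solution $u_0$, and $I(u_0)<0$.
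\end{Lem}
\begin{proof}
On this set $I$ is coercive and weakly lower semicontinuous. By (F5), $\bar u$ is a supersolution, and $0$ is a subsolution. So a minimizer is a solution, by the argument of \cite[Theorem I.2.4]{St}. If $0\le\phi\in C_0^\infty(\Omega)$ is not zero and $t>0$ is small, then $t\phi\le\bar u$ and $I(t\phi)\le t^2(C+c\log t)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(1)]
Let $\mu^*$ be the supremum of those $\mu$ for which a positive solution exists. Lemma \ref{Lsub} with a constant gives the lower bound in \eqref{bounds}. Inequality \eqref{pic} with a first eigenfunction gives the upper bound, as in \cite{DHPZ}. By Lemma \ref{Lsub} again, every $\mu<\mu^*$ admits a positive solution of negative energy.

Take such solutions $u_k$ for $\mu_k\uparrow\mu^*$. Every solution satisfies
\begin{equation}\label{en}
I(u)=\frac1Q\|u\|_q^q-\frac\theta2\|u\|_2^2.
\end{equation}
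So $\|u_k\|_q$ is bounded, and hence so is $\|u_k\|$. A weak limit $u\ge0$ solves \eqref{P} with $\mu=\mu^*$. Fix $\phi\in C_0^\infty(\Omega)$ with $\|\phi\|_2=1$. By \eqref{pic} and Jensen's inequality,
\[
\int\phi^2u_k^2\ge\exp\big((\mu_k-\|\phi\|^2)/\theta\big).
\]
Thus $u\ne0$.

If $\theta>\frac{2e}{Q-2}$, then $a>e$ and $\mu^*>0$ by \eqref{bounds}. If $\theta<\frac{2K}{Q|\Omega|}$, we minimize locally, as in \cite{HLSZ}. Since $s^2(\log s^2-1)\ge-1$, for small $\mu>0$ we have
\[
I(u)\ge\frac KQ-\frac{\mu K}{2\Lambda_1}-\frac\theta2|\Omega|>0\qquad\text{when }\|u\|^2=K.
\]
The infimum of $I$ on the ball $\|u\|^2\le K$ is negative. It is attained, by the Brezis--Lieb lemma and the inequality $\|v\|_q^q\le\|v\|^2(\|v\|^2/K)^{q/2-1}$. The absolute value of a minimizer is an interior minimizer, hence a positive solution. So $\mu^*\ge\mu>0$.
\end{proof}

\subsection{$Q<6$: A second positive solution}
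Fix $\mu<\mu^*$ and put $\nu=\mu^*-\mu$. Let $\bar u$ be a positive solution for $\mu^*$, and let $u_0\le\bar u$ be given by Lemma \ref{Lsub}. Hopf's lemma is not available here and $f$ is not Lipschitz at $0$, so we construct a mountain pass barrier directly. The splitting at $\bar u$ is in the spirit of Alama \cite{Al}.

\begin{Lem}\label{Lbar}
There are $\rho,c_2>0$ such that $I(u)\ge I(u_0)+c_2$ whenever $0\le u\in\D$ and $\|(u-\bar u)_+\|_q=\rho$.
\end{Lem}
\begin{proof}
Let $w=(u-\bar u)_+$ and $J=I(\bar u+w)-I(\bar u)$. Then $I(u)=I(\min\{u,\bar u\})+J\ge I(u_0)+J$, and
\[
J=\frac12\|w\|^2+\int_\Omega\int_0^w\big(\bar u\,g_{\mu^*}(\bar u)-f(\bar u+s)\big)\,ds\,dz.
\]
We bound $J$ from below in two ways. First apply \eqref{pic} to $\bar u$, and use that the logarithm is increasing:
\begin{equation}\label{J1}
\begin{aligned}
J&\ge\int_\Omega\int_0^w(\bar u+s)\big(g_{\mu^*}(\bar u)-g_\mu(\bar u+s)\big)\,ds\,dz\\
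&\ge\int_\Omega\int_0^w(\bar u+s)\big(\nu+\bar u^{q-2}-(\bar u+s)^{q-2}\big)\,ds\,dz\ \ge\ \frac\nu4\|w\|_2^2-C\rho^q.
\end{aligned}
\end{equation}
For the last step, note that $\bar u$ is bounded. So the last bracket is at least $\nu/2$ for $s\le s_0$, with a fixed $s_0>0$, while $\bar u+s\le Cs$ for $s>s_0$.

Second, for any $\beta\in(0,1)$ we have $f(\bar u+s)-f(\bar u)\le C(s^{1-\beta}+s^{q-1})$. Also $\bar ug_{\mu^*}(\bar u)\ge f(\bar u)$. Hence
\begin{equation}\label{J2}
J\ge\frac S2\rho^2-C\|w\|_2^{2-\beta}-C\rho^q.
\end{equation}
Choose $p\in(2,q)$, and then $\beta$ with $p(2-\beta)>4$. Use \eqref{J1} if $\|w\|_2^2\ge\rho^p$, and \eqref{J2} otherwise. In both cases $J\ge\frac\nu8\rho^p$ when $\rho$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(2)]
Define
\[
\Phi(v)=\frac12\|v\|^2-\int H(z,v),\qquad H(z,s)=F(u_0+s_+)-F(u_0)-f(u_0)s_+.
\]
A non-zero critical point $v$ of $\Phi$ is non-negative, and $u_0+v$ is then a second positive solution. Since $\Phi(v)\ge I(u_0+v_+)-I(u_0)$, Lemma \ref{Lbar} gives $\Phi\ge c_2$ on the set $\{\|(u_0+v_+-\bar u)_+\|_q=\rho\}$. For large $t$, this set separates $0$ from $tu_\ep$, and $\Phi(tu_\ep)<0$. The mountain pass theorem without compactness \cite[Theorem 2.9]{Wi} gives a Palais--Smale sequence $(v_j)$ at a level $c^*$ with
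\[
c_2\le c^*\le\sup_{t\ge0}\Phi(tu_\ep).
\]

We claim that $c^*<K/Q$ for small $\ep$. As $q>3$, convexity gives $(u_0+s)^{q-2}\ge s^{q-2}+(q-2)u_0s^{q-3}$ for $s\ge0$. The derivative of $\mu s-\theta s\log s^2$ is at least $-C(1+s^\beta)$, for any $\beta>0$. Integrating twice, we get
\[
H(z,s)\ge\frac{s^q}q+u_0s^{q-1}-C(s^2+s^{2+\beta}),\qquad s\ge0.
\]
The condition $Q<6$ means that $\frac{Q-2}2<\min\{2,Q-2\}$. So for small $\beta$, Lemma \ref{Lb} gives $\tau+\int(u_\ep^2+u_\ep^{2+\beta})=o(\ep^{(Q-2)/2})$. Since $u_0\ge c$ on the support of $u_\ep$,
\[
\Phi(tu_\ep)\le K\Big(\frac{t^2}2-\frac{t^q}q\Big)-c\,t^{q-1}\ep^{\frac{Q-2}2}+(1+t^q)\,o\big(\ep^{\frac{Q-2}2}\big).
\]
Treating $t\in[\frac12,2]$ and $t\notin[\frac12,2]$ separately proves the claim.

Finally, $|\partial_sH(z,s)-s_+^{q-1}|\le C(1+s_+^{p-1})$ for some $p<q$. Considering $\Phi(v_j)-\frac12\Phi'(v_j)v_j$ gives $\|(v_j)_+\|_q^q\le C+o(1)\|v_j\|$, and it follows that $(v_j)$ is bounded. Any weak limit $v$ is a critical point. If $v=0$, then (F1) shows that $\|v_j\|^2$ and $\|(v_j)_+\|_q^q$ both tend to $Qc^*>0$. By \eqref{sob} this implies $Qc^*\ge K$, a contradiction. So $v\ne0$.
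\end{proof}

\subsection{$Q\ge6$: Uniqueness}

\begin{proof}[Proof of Theorem \ref{T2}(3)]
Now $2<q\le3$. The substitution $u=e^{\mu/(2\theta)}w$ turns \eqref{P} into
\[
-\Delta_\alpha w=\theta wg(w),\qquad g(s)=\sigma s^{q-2}-\log s^2,\qquad\sigma=\theta^{-1}e^{\mu/a}.
\]
Condition \eqref{small} reads $\sigma\log(2+\theta)\le\sigma_0$. All constants in this proof are independent of $\theta$ and $\sigma$.

Put $L=e^Q$ and take $\sigma_0$ so small that $\sigma L\le1$. Then $g<0$ on $[2,L]$ and $sg'(s)\le-1$ on $(0,L]$. The inequality $g(2)<0$ persists for slightly larger $\mu$, so $\mu<\mu^*$ by Lemma \ref{Lsub}. The same lemma shows that any two positive solutions lie above a common positive solution $w_0\le2$. It therefore suffices to prove that a solution $w\ge w_0$ equals $w_0$. Set
\[
v=w-w_0,\quad\zeta=w^2-w_0^2,\quad E=\{w>L\},\quad Y=\sigma\int_Ew^{q-1},\quad X=\int_Ew^2\log w.
\]

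\emph{Step 1. We show that}
\begin{equation}\label{S1}
Z:=\int_{\Omega\setminus E}\zeta\le(L+4)Y.
\end{equation}
On $\Omega\setminus E$ we have
\[
w\big(g(w_0)-g(w)\big)\ge w\log(w/w_0)\ge v,
\]
while on $E$ we have $g(w)-g(w_0)\le\sigma w^{q-2}$. Testing the equation for $w$ with $w_0$, and conversely, gives $\int w_0w(g(w)-g(w_0))=0$. Hence $\int_{\Omega\setminus E}w_0v\le2Y$.

Next let $\phi=\min\{v,L\}$. By \eqref{pic},
\[
\theta\int g(w_0)\phi^2\le\|\phi\|^2=\langle v,\phi\rangle=\theta\int\big(wg(w)-w_0g(w_0)\big)\phi,
\]
so that
\[
0\le\int\phi\big(wg(w)-(w_0+\phi)g(w_0)\big).
\]
On $\Omega\setminus E$ we have $\phi=v$, and the integrand is at most $-v^2$. On $E$ it is at most $L\sigma w^{q-1}$, because $g(w_0)\ge-\log4$ and $w_0+\phi\le w$. Hence $\int_{\Omega\setminus E}v^2\le LY$. Since $\zeta=v^2+2w_0v$, \eqref{S1} follows.

If $Y=0$, then \eqref{S1} gives $w=w_0$. Suppose from now on that $Y>0$.

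\emph{Step 2. An upper bound for $X$.} The function $\Psi(s)=s(\frac Q2-\log s)$ is concave on $[0,\infty)$ with $\Psi(0)=0$, so it is subadditive. By Proposition \ref{Poh}(b),
\[
0\le\int\big(\Psi(w^2)-\Psi(w_0^2)\big)\le\int\Psi(\zeta).
\]
On $E$ we have $\zeta\ge w^2/2\ge w\ge e^Q$, so $\Psi(\zeta)\le-\frac14w^2\log w$. Jensen's inequality and \eqref{S1} give
\[
\frac X4\le\int_{\Omega\setminus E}\Psi(\zeta)\le|\Omega|\,\Psi\Big(\frac Z{|\Omega|}\Big)\le CY\Big(1+\Big(\log\frac1Y\Big)_+\Big).
\]
On the other hand, $q-1\le2$ implies $X\ge Y/\sigma$. For small $\sigma_0$ we conclude that
\begin{equation}\label{S2}
Y\le e^{-c/\sigma},\qquad X\le CY\log\frac1Y.
\end{equation}

\emph{Step 3. A lower bound for $X$.} By (F5), $-\Delta_\alpha(w-2)_+\le\theta\sigma w^{q-1}\mathbf 1_E$. Fix $r\in(1,\frac Q{Q-2})$, so that $r<2$. By (F2), $\|(w-2)_+\|_r\le C\theta Y$. Put $k=Y^{-\gamma}$ with $\gamma=\frac{r-1}{2(2-r)}$. Then
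\[
\sigma\int_{E\cap\{w\le k\}}w^{q-1}\le Ck^{2-r}(\theta Y)^r=C\theta^rY^{\frac{r-1}2}\,Y\le\frac Y2.
\]
The last inequality holds for small $\sigma_0$, because $Y\le(2+\theta)^{-c/\sigma_0}$ by \eqref{S2} and \eqref{small}. Therefore
\[
X\ge\log k\int_{E\cap\{w>k\}}w^{q-1}\ge\frac\gamma{2\sigma}\,Y\log\frac1Y.
\]
For small $\sigma_0$ this contradicts \eqref{S2}.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}
We combine a truncation, as in Wang \cite{Wa}, with the following theorem of Kajikiya \cite[Theorem 1]{Ka}.

\begin{Prop}\label{Kaj}
Let $J$ be an even $C^1$ functional on an infinite-dimensional Banach space. Suppose that $J(0)=0$, and that $J$ is bounded below and satisfies the Palais--Smale condition. Suppose also that for each $k$ there is a closed symmetric set $A_k\not\ni0$ of genus at least $k$ with $\sup_{A_k}J<0$. Then $J$ has a sequence of non-zero critical points converging to $0$.
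\end{Prop}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\tilde f(s)=f(\max\{-1,\min\{s,1\}\})$, and let $J$ be the functional associated with $-\Delta_\alpha u=\tilde f(u)$. Since $\tilde f$ is odd, continuous and bounded, $J$ is even and coercive. It satisfies the Palais--Smale condition by (F1). On the unit sphere of a $k$-dimensional subspace of $C_0^\infty(\Omega)$ we have $J(t\phi)=I(t\phi)\le t^2(C_k+c_k\log t)<0$ for small $t>0$.

Proposition \ref{Kaj} gives non-zero critical points $u_k\to0$. Then $\tilde f(u_k)\to0$ in $L^Q(\Omega)$, so $\|u_k\|_\infty\to0$ by (F2). For large $k$, the function $u_k$ therefore solves \eqref{P}, and $I(u_k)<0$ by \eqref{en}.
\end{proof}

\section{Appendix: Proof of Proposition \ref{Poh}}

Difference quotients along dilations were used for non-existence results by Ros-Oton and Serra \cite{RS}. Here we need an exact limit and a comparison between two solutions. For small $h>0$ put $\Omega_h=\delta_{1/(1+h)}\Omega\subset\Omega$ and $u^h=u\circ\delta_{1+h}\in\D_0^1(\Omega_h)$.

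\begin{Lem}\label{Ldil}
Let $\Omega$ be star-shaped, let $u$ solve \eqref{P}, and put $\gamma=\frac1{\alpha+2}$. As $h\to0^+$,
\[
\|u-u^h\|_2^2=O(h^{1+\gamma}),\qquad\|u-u^h\|^2=2hP(u)+o(h).
\]
\end{Lem}
\begin{proof}
Put $\phi=u-u^h$ and $s=\frac1{\alpha+1}$. By scaling, $-\Delta_x+|x|^{2\alpha}|\eta|^2\ge c|\eta|^{2s}$ on $L^2(\R^m)$. Taking the Fourier transform in $y$, we get $\|\phi\|_{H^s(\R^N)}\le C\|\phi\|$. For $\psi\in H^1(\R^N)$,
\[
\Big|\int\phi\psi\Big|=\Big|\int_\Omega u\big(\psi-(1+h)^{-Q}\psi\circ\delta_{1/(1+h)}\big)\Big|\le Ch\|\psi\|_{H^1},
\]
so $\|\phi\|_{H^{-1}}\le Ch$. Interpolation gives
\begin{equation}\label{int}
\|\phi\|_2\le Ch^\gamma\|\phi\|^{1-\gamma}.
\end{equation}
On bounded intervals, $|f(t_1)-f(t_2)|\le C|t_1-t_2|(1+|\log|t_1-t_2||)$. Therefore
\begin{equation}\label{ll}
|f(t_1)-f(t_2)|\le C\big(|\log h|\,|t_1-t_2|+h\big).
\end{equation}
By scaling and the identity $\|u\|^2=\int uf(u)$,
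\[
I(u^h)=\frac12(1+h)^{2-Q}\|u\|^2-(1+h)^{-Q}\int F(u)=I(u)+hP(u)+O(h^2).
\]
Testing the equation with $\phi$ gives
\[
I(u^h)-I(u)=\frac12\|\phi\|^2-\int\big(F(u^h)-F(u)-f(u)(u^h-u)\big).
\]
Since $u$ is bounded, these two formulas and \eqref{ll} yield
\begin{equation}\label{main}
\big|\,\|\phi\|^2-2hP(u)\big|\le C|\log h|\,\|\phi\|_2^2+Ch^2.
\end{equation}
By \eqref{int} and Young's inequality, the right side is at most $\frac12\|\phi\|^2+Ch^2|\log h|^{1/\gamma}$. So $\|\phi\|^2=O(h)$. Now \eqref{int} gives the first claim, and \eqref{main} gives the second.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Poh}]
Part (a) is immediate from Lemma \ref{Ldil}.

For (b), let $v=u-u_0\ge0$. We have $-\Delta_\alpha u_0^h=(1+h)^2f(u_0^h)$ in $\Omega_h$. By (F5), $\langle u_0^h,v\rangle\le(1+h)^2\int f(u_0^h)v$. Equality holds when $v$ is replaced by $v^h\in\D_0^1(\Omega_h)$. Using \eqref{ll} and the first claim of Lemma \ref{Ldil} for $u$ and $u_0$, we get
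\[
\langle u_0-u_0^h,v-v^h\rangle\ge\int\big(f(u_0)-(1+h)^2f(u_0^h)\big)(v-v^h)=o(h).
\]
Hence $\|u-u^h\|^2\ge\|u_0-u_0^h\|^2+o(h)$, and (b) follows from the second claim.

For (c), put $\chi_h=\min\{1,\operatorname{dist}(\cdot,\R^N\setminus\Omega)/(ch)\}\in\D$, with $c$ so small that $\chi_h=1$ on $\Omega_h$. Since $|\Omega\setminus\Omega_h|\le Ch$, we have $\|\chi_h\|^2\le C/h$. Also $\langle u^h,\chi_h\rangle=0$. Therefore
\[
\Big(\int f(u)\chi_h\Big)^2=\langle u-u^h,\chi_h\rangle^2\le\frac Ch\|u-u^h\|^2.
\]
Letting $h\to0^+$ and using Lemma \ref{Ldil} proves (c).
\end{proof}

\end{document}
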